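\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref,url}
\hypersetup{colorlinks=true, urlcolor=black, linkcolor=black, citecolor=black}

\newcommand{\sub}{\subseteq}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A formula for a curved Kakeya set]{A formula for a curved Kakeya set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Yang and Zhong: some compact planar set contains a unit arc of a parabola of each aperture in $[1,2]$, while its $\delta$-thickening has area $O((\log\delta^{-1})^{-2})$. The set is defined by a single series, and one estimate for the tail of that series gives the bound at every scale. We also prove their generalisation to the curves $y=af(x)$ by the same method.
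\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For $a\in[1,2]$, $\delta\in(0,1)$ and a continuous, compactly supported function $g$ on $\R^2$, let
\begin{equation*}
    \mathcal P_\delta g(a)=\sup_{(u,v)\in \R^2}\frac1{2\delta}\int_{0}^{1}\int_{-\delta}^{\delta} |g(u+t,v+at^2+s)|\,ds\,dt.
\end{equation*}
This is the parabolic version of the circular maximal function studied by Kolasa and Wolff \cite{KW}. We call $a$ the \emph{aperture} of the parabola $y=a(x-u)^2+v$, and write $B(p,q,\delta)$ for the norm of $\mathcal P_\delta$ from $L^p(\R^2)$ to $L^q([1,2])$. Wolff's $L^3$ estimate for circles \cite{Wolff}, extended by Zahl \cite{Zahl} to curves of cinematic curvature, gives $B(3,3,\delta)\lesssim_\eps\delta^{-\eps}$ for every $\eps>0$.

\subsection{Lower bounds}
Some growth in $\delta^{-1}$ is unavoidable, because arcs of all apertures can be packed into a very small set. To quantify this, write $|S|$ for the area of $S\sub\R^2$, and let
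\begin{equation*}
    S(\delta):=S+(\{0\}\times[-\delta,\delta])
\end{equation*}
be its vertical $\delta$-thickening.

Null sets containing circles of all radii go back to Besicovitch--Rado \cite{BR} and Kinney \cite{Kinney}. The construction in \cite{KW}, adapted to parabolas, gives thickenings of area $\lesssim(\log\delta^{-1})^{-2}(\log\log\delta^{-1})^2$ for small $\delta$; see \cite[Theorem 1.1]{YZ}. Yang and Zhong removed the double logarithm. The purpose of this article is to give a simpler proof of their result.

\begin{theorem}[Main theorem; {\cite[Theorem 1.2]{YZ}}]\label{thm_main}
There is a compact set $K\sub\R^2$ which contains a translate of the arc $\{(t,at^2):0\le t\le1\}$ for each $a\in[1,2]$, and which satisfies
\begin{equation}\label{eqn_measure}
    |K(\delta)|\lesssim(\log\delta^{-1})^{-2}\qquad\text{for all }\delta\in(0,1).
\end{equation}
In particular $|K|=0$, and $B(p,q,\delta)\gtrsim(\log\delta^{-1})^{2/p}$ for all $p,q\in[1,\infty]$.
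\end{theorem}

We show that $K$ can be taken to be the union of the arcs
\begin{equation}\label{eqn_formula}
    y=x^2+\sum_{n=1}^\infty\omega_n2^{-n}\big(x-2\sin(\log n)\big)^2,\qquad |x|\le2,
\end{equation}
over all choices of digits $\omega_n\in\{0,1\}$.

\subsection{More general curves}
Given $f:[0,1]\to\R$, define $\mathcal R_\delta$ by replacing $at^2$ with $af(t)$ in the definition of $\mathcal P_\delta$, and put
\begin{equation*}
    \mathcal Rg(a)=\sup_{(u,v)\in\R^2}\int_0^1|g(u+t,v+af(t))|\,dt.
\end{equation*}
Let $R(p,q,\delta)$ and $R(p,q)$ be the norms of $\mathcal R_\delta$ and $\mathcal R$ from $L^p(\R^2)$ to $L^q([1,2])$.

\begin{theorem}\label{thm_general}
Suppose that $f\in C^2([0,1])$ and that
\begin{equation}\label{eqn_condition}
    f'=\rho f''\quad\text{for some Lipschitz function }\rho:[0,1]\to\R.
\end{equation}
Then there is a compact set $K\sub\R^2$ which contains a translate of the graph of $af$ for each $a\in[1,2]$ and satisfies \eqref{eqn_measure}. In particular $|K|=0$. Moreover, $R(p,q,\delta)\gtrsim(\log\delta^{-1})^{2/p}$ for all $p,q\in[1,\infty]$, and $R(p,q)=\infty$ when $p<\infty$.
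\end{theorem}

This contains \cite[Theorem 1.3]{YZ}. Indeed, it is assumed there that $\inf f''>0$ and that $f'''$ is bounded, and then $\rho=f'/f''$ is Lipschitz. We do not need the further assumptions $f'(0)\ge0$ and $f'f'''\le(f'')^2$ made in \cite{YZ}. Chen, Yang and Zhong \cite{CYZ} have already shown that these can be dropped, and that one can keep the whole graph rather than a piece of it.

\subsection{Relation to earlier constructions}
The proofs of \eqref{eqn_measure} known to us are those of \cite{YZ} and \cite{CYZ}, the second of which treats general families of hypersurfaces. Both have two stages. First, a set adapted to one scale is built by repeatedly cutting and sliding curved rectangles. This involves solving tangency equations, tracking the accumulated translations, and making a special adjustment at one end of the interval. Second, the construction is iterated along a sequence of scales to obtain a limiting set. Formula \eqref{eqn_formula} replaces both stages, and the only estimate left to prove is the tail bound \eqref{eqn_tail} below.

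Our argument combines two existing ideas. The first comes from Bishop's construction of a Besicovitch set \cite{Bishop} (see also \cite[Chapter 9]{BP}). Rewritten in binary digits, his lines have the form $y=\sum_n\omega_n2^{-n}(x-x_n)$, where $(x_n)$ is dense in an interval and $x_{n+1}-x_n\to0$. He covers the vertical slice over $x$ by $2^k$ short intervals, with $k$ chosen so that $x_k$ is near $x$. We use exactly this way of covering slices. Earlier constructions by digit expansions include those of Sawyer \cite{Sawyer} and Keich \cite{Keich}.

The second idea, from \cite{KW} and \cite{YZ}, is that tangency gives a quadratic gain where crossing gives a linear one. Assigning one point of tangency to each binary digit, and summing the quadratic errors against geometric weights, is done in \cite{YZ}. Our observation is that squaring the linear factors in Bishop's series produces all of these tangencies, at all scales, at once.

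Whether \eqref{eqn_measure} is optimal for parabolas is not addressed here. For spheres and paraboloids in $\R^n$, $n\ge3$, Chen and Yang \cite{CY} have shown that the optimal order is $(\log\delta^{-1})^{-1}$.

\subsection{Outline of the article}
Section \ref{sec_parabolas} is a complete proof of Theorem \ref{thm_main}, and Section \ref{sec_general} proves Theorem \ref{thm_general}. Neither proof uses any of the results cited above. Logarithms are natural. Implicit constants are absolute in Section \ref{sec_parabolas}, and depend only on $f$ and $\rho$ in Section \ref{sec_general}.

\section{Compression of parabolas}\label{sec_parabolas}

\subsection{The points of tangency}
Put $\tau(r):=\sin(\log r)$ for $r>0$, and $c:=e^{-2\pi}$. Since $|\tau'(r)|\le1/r$ and the sine has period $2\pi$, we have
\begin{align}
    &|\tau(s)-\tau(r)|\le\frac{s-r}{r}&&\text{for }s\ge r>0,\label{eqn_slow}\\
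    &\tau([cL,L])=[-1,1]&&\text{for }L>0.\label{eqn_onto}
\end{align}
These are the only properties of $\tau$ that we use.

\subsection{Construction of the set}
Give $\Omega:=\{0,1\}^{\N}$ the product topology. For $\omega=(\omega_n)_{n\ge1}\in\Omega$, let
\begin{equation*}
    P_\omega(x):=x^2+\sum_{n=1}^\infty\omega_n2^{-n}(x-2\tau(n))^2,
\end{equation*}
and define
\begin{equation*}
    K:=\{(x,P_\omega(x)):x\in[-2,2],\ \omega\in\Omega\}.
\end{equation*}
The series converges uniformly on the compact space $[-2,2]\times\Omega$. Thus $K$ is a continuous image of that space, and is compact.

Any $a\in[1,2]$ can be written as $a=1+\sum_n\omega_n2^{-n}$. Completing the square gives $P_\omega(x)=a(x-u)^2+v$, where
\begin{equation*}
    |u|=\frac2a\Big|\sum_{n}\omega_n2^{-n}\tau(n)\Big|\le\frac{2(a-1)}a\le1.
\end{equation*}
Hence $K$ contains the arc $\{(u+t,v+at^2):0\le t\le1\}$.

\subsection{The measure estimate}
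Fix $\delta\in(0,1)$ and $x\in[-2,2]$, and put $L:=\log\delta^{-1}$. By \eqref{eqn_onto}, $x=2\tau(r)$ for some $r\in[cL,L]$. We split the series for $P_\omega(x)$ after its $k$-th term, where $k:=\lfloor r\rfloor\ge0$.

As $\omega$ varies, the sum of the first $k$ terms takes at most $2^k$ values. For $n>k$, \eqref{eqn_slow} gives $|x-2\tau(n)|\le2(n-k)/r$, so the tail satisfies
\begin{equation}\label{eqn_tail}
    0\le\sum_{n>k}\omega_n2^{-n}(x-2\tau(n))^2\le\frac{4}{2^kr^2}\sum_{j=1}^\infty\frac{j^2}{2^j}=\frac{24}{2^kr^2}.
\end{equation}
The slice $\{y:(x,y)\in K(\delta)\}$ is therefore covered by $2^k$ intervals of length $24\cdot2^{-k}r^{-2}+2\delta$. Since $r\ge cL$, $k\le L$ and $\delta=e^{-L}$, its measure is at most
\begin{equation*}
    24r^{-2}+2^{k+1}\delta\le24(cL)^{-2}+2(2/e)^L\lesssim L^{-2}.
\end{equation*}
Integrating over $x\in[-2,2]$ proves \eqref{eqn_measure}, and letting $\delta\to0$ gives $|K|=0$.

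\subsection{The maximal operator}\label{sec_operator}
The set $K(\delta)$ is compact and has positive area. So there is a continuous, compactly supported $g:\R^2\to[0,1]$ which equals $1$ on $K(\delta)$ and vanishes outside a set of area $2|K(\delta)|$. Since $K$ contains a translate of each arc, $\mathcal P_\delta g(a)=1$ for all $a\in[1,2]$. Hence
\begin{equation*}
    B(p,q,\delta)\ge\norm{g}_{L^p}^{-1}\ge(2|K(\delta)|)^{-1/p}\gtrsim(\log\delta^{-1})^{2/p}.
\end{equation*}
This completes the proof of Theorem \ref{thm_main}.\qed

\section{Compression of general curves}\label{sec_general}

For a general $f$, a sum of translates of multiples of $f$ need not be a translate of a multiple of $f$. We therefore write series for the translations themselves, and recover the tail bound by one Taylor expansion.

\subsection{Construction of the set}
For $n\ge1$, let
\begin{equation*}
    t_n:=|\tau(n)|\in[0,1],\qquad\rho_n:=\rho(t_n),\qquad b_n:=\rho_nf'(t_n)-f(t_n).
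\end{equation*}
The sequences $(\rho_n)$ and $(b_n)$ are bounded. The role of the squares in \eqref{eqn_formula} is played by the functions
\begin{equation*}
    h_n(t):=f(t)-\rho_nf'(t)+b_n.
\end{equation*}
Indeed, $h_n(t_n)=0$, and $h_n'(t)=(\rho(t)-\rho(t_n))f''(t)=O(|t-t_n|)$ by \eqref{eqn_condition}. Thus
\begin{equation}\label{eqn_quadratic}
    |h_n(t)|\lesssim(t-t_n)^2,\qquad t\in[0,1].
\end{equation}

For $\omega\in\Omega$ and $k\ge1$, define
\begin{equation}\label{eqn_translations}
    a_k:=1+\sum_{n=1}^k\omega_n2^{-n},\quad
    u_k:=\sum_{n=1}^k\omega_n2^{-n}\frac{\rho_n}{a_n},\quad
    v_k:=\sum_{n=1}^k\omega_n2^{-n}b_n.
\end{equation}
As $k\to\infty$, these converge uniformly to continuous functions $a,u,v$ on $\Omega$, and $a$ takes every value in $[1,2]$. Therefore
\begin{equation*}
    K:=\big\{\big(t+u(\omega),\,a(\omega)f(t)+v(\omega)\big):t\in[0,1],\ \omega\in\Omega\big\}
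\end{equation*}
is compact and contains a translate of each of the required graphs.

\smallskip
{\it Remark.} The summands of $u_k$ and $v_k$ correspond to the leading terms of the translations computed in \cite[Section 2]{YZ}, and \eqref{eqn_quadratic} is also used there. Taking the leading terms as the definition means that no tangency equation has to be solved.

\subsection{Comparison with a truncated curve}
Extend $f$ to $\R$ by its tangent lines at $0$ and $1$, so that $f'$ is Lipschitz on $\R$. The following lemma takes the place of \eqref{eqn_tail}.

\begin{lemma}\label{lem_tail}
Let $\omega\in\Omega$ and $k\ge1$, and let $t\in[0,1]$ satisfy $|t-t_k|\le1/k$. Then the point $(x,y)=(t+u,af(t)+v)$ obeys
\begin{equation}\label{eqn_rectangle}
    |x-u_k-t_k|\lesssim k^{-1},\qquad|y-a_kf(x-u_k)-v_k|\lesssim2^{-k}k^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $x-u_k=t+(u-u_k)$ and $|u-u_k|\lesssim2^{-k}$, which gives the first bound. For $n>k$ we have $a_k/a_n=1+O(2^{-k})$, so \eqref{eqn_translations} gives
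\begin{equation*}
    a_k(u-u_k)=\sum_{n>k}\omega_n2^{-n}\rho_n+O(4^{-k}).
\end{equation*}
Expanding $f$ to first order at $t$, we obtain
\begin{align*}
    y-a_kf(x-u_k)-v_k
    &=(a-a_k)f(t)-a_k(u-u_k)f'(t)+(v-v_k)+O(4^{-k})\\
    &=\sum_{n>k}\omega_n2^{-n}h_n(t)+O(4^{-k}).
\end{align*}
By \eqref{eqn_slow}, $|t-t_n|\le|t-t_k|+|t_k-t_n|\le(1+n-k)/k$ for $n>k$. So by \eqref{eqn_quadratic}, the last expression has absolute value
\begin{equation*}
    \lesssim2^{-k}k^{-2}\sum_{j=1}^\infty\frac{(1+j)^2}{2^j}+4^{-k}\lesssim2^{-k}k^{-2}.\qedhere
\end{equation*}
\end{proof}

\subsection{The measure estimate}

\begin{proof}[Proof of Theorem \ref{thm_general}]
Let $L:=\log\delta^{-1}$. Since $K$ is bounded, we may assume $cL\ge1$ when proving \eqref{eqn_measure}. Let $K_k$ be the part of $K$ coming from the parameters $t$ with $|t-t_k|\le1/k$.

By \eqref{eqn_onto}, each $t\in[0,1]$ equals $|\tau(r)|$ for some $r\in[cL,L]$. Then $k=\lfloor r\rfloor$ lies in $[cL/2,L]$, and $|t-t_k|\le1/k$ by \eqref{eqn_slow}. Thus $K$ is the union of the sets $K_k$ with $cL/2\le k\le L$.

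Fix such a $k$. The triple $(a_k,u_k,v_k)$ depends only on $\omega_1,\dots,\omega_k$. By Lemma \ref{lem_tail}, $K_k$ is therefore covered by $2^k$ curved rectangles of the form \eqref{eqn_rectangle}, each of width $O(k^{-1})$ and vertical thickness $O(2^{-k}k^{-2})$. Hence
\begin{equation*}
    |K_k(\delta)|\lesssim2^kk^{-1}(2^{-k}k^{-2}+\delta)\lesssim L^{-1}\big(L^{-2}+(2/e)^L\big)\lesssim L^{-3}.
\end{equation*}
Summing over at most $L$ values of $k$ proves \eqref{eqn_measure}, and so $|K|=0$.

Finally, choose $g$ for this set $K$ as in Section \ref{sec_operator}. Then $\mathcal R_\delta g=\mathcal Rg=1$ on $[1,2]$, so both $R(p,q,\delta)$ and $R(p,q)$ are $\gtrsim(\log\delta^{-1})^{2/p}$. For $p<\infty$, letting $\delta\to0$ gives $R(p,q)=\infty$.
\end{proof}

\end{document}
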